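\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jet}{\mathrm{j}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}
\title[Entire Special Lagrangian conformal curves]{Entire Special Lagrangian conformal curves are planes, cones or necks}
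\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the entire conformal curves $\R^n\to\C^n$ of the Special Lagrangian calibration for every $n\ge3$. Up to similarities, exactly two of them are not affine. One covers the Harvey--Lawson cone and the other covers a neck that smooths this cone. In particular, the energy growth is either Euclidean or exactly exponential. Up to M\"obius transformations, the same two maps are the only curves with an isolated singularity worse than a simple pole. The proof combines a Wiman--Valiron argument, valid for all calibrations, with a study of the curves close to the cone.

We also show that the local problem has further solutions. We construct an explicit conformally flat Special Lagrangian in $\C^4$ which is periodic under a lattice of rank eight and has isolated conical singularities.
\end{abstract}

\maketitle

\section{Introduction}

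\subsection{Background on conformal curves}
Let $\omega\in\Lambda^n\R^m$ be a calibration, that is, a constant-coefficient form of comass one \cite{HL}. A $\mathcal C^1$-map $F\colon\Omega\to\R^m$ on a domain $\Omega\subset\R^n$ is a \emph{conformal $\omega$-curve} if
\begin{equation}\label{eq:curve}
\|DF\|^n=\star F^*\omega ,
\end{equation}
where $\|DF\|$ is the operator norm. These maps originate in the work of Smith \cite{Smith} and Pankka \cite{Pankka}; see also \cite{CKM}. The two basic examples behave in opposite ways. For $n=m\ge3$, all entire solutions are affine by Liouville's theorem. For the symplectic form, the solutions are the holomorphic curves, and these can grow arbitrarily fast.

Ikonen and Pankka \cite{IP} showed that Liouville's theorem persists for a generic calibration when $n\ge3$, and that the lowest-dimensional exception is the Special Lagrangian calibration $\omega_{\mathrm{SL}}=\re(dz_1\wedge\dots\wedge dz_n)$ of $\C^n$. For this form, \eqref{eq:curve} says that the complex $n\times n$ matrix $DF$ satisfies
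\[
DF\in[0,\infty)\cdot \mathrm{SU}(n).
\]
We call the solutions \emph{SL curves}. Two theorems of Ikonen are our starting point. An entire conformal curve with bounded differential is affine, so that all other entire curves have super-Euclidean energy growth \cite[Theorem 1.1]{Iko25}. A non-constant SL curve is a real-analytic immersion when $n\ge3$ \cite[Theorem 1.5]{Iko26}. These results leave open which entire curves exist and how fast they can grow.

The images of SL curves are the conformally flat Special Lagrangian submanifolds. Blair \cite{Blair} raised the problem of describing these. Anti\'c and Vrancken \cite{AV} solved it for $n\ge4$ under the assumption that the Schouten tensor has at most one simple eigenvalue. We make no assumption on curvature, symmetry or rate of growth.

\subsection{Entire curves and their growth}
Write $x=(t,y)\in\R\times\R^{n-1}$, and fix linear forms $\theta_1,\dots,\theta_n$ in $y$ with $\sum\theta_j=0$ and $\frac1n\sum\theta_j^2=|y|^2$. Thus $\nabla\theta_j\cdot\nabla\theta_k=n\delta_{jk}-1$. For $s\in\R$, let
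\begin{equation}\label{eq:Es}
E_s(t,y)=\frac{\varkappa}{\sqrt n}\,\bigl(e^{nt/2}+ise^{-nt/2}\bigr)^{2/n}\bigl(e^{i\theta_1},\dots,e^{i\theta_n}\bigr),
\end{equation}
where the unimodular constant $\varkappa$ is chosen so that $\det DE_0>0$. Each $E_s$ is an entire SL curve, and
\begin{equation}\label{eq:Esnorm}
\|DE_s\|^n=e^{nt}+s^2e^{-nt}.
\end{equation}
The images belong to the torus-invariant family of Harvey and Lawson \cite[III.3.A]{HL}. The curve $E_0$ is the example in \cite[Proposition 1.6]{IP}, and it covers the punctured \emph{Harvey--Lawson cone}. The image of $E_1$ is a smooth neck with two conical ends. Let $\cA$ be the group of maps $z\mapsto \lambda Uz+b$ with $\lambda>0$, $U\in\mathrm{SU}(n)$ and $b\in\C^n$.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and let $F$ be an SL curve defined outside a closed ball of $\R^n$. If $DF$ is unbounded near infinity, then
\[
F=A\circ E_0\circ S\qquad\text{or}\qquad F=A\circ E_1\circ S
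\]
for some $A\in\cA$ and an orientation-preserving similarity $S$ of $\R^n$. In particular, every entire SL curve is affine or has one of these two forms.
\end{theorem}

This determines the possible growth rates, and it gives a rigid counterpart of the Great Picard theorem.

\begin{corollary}\label{cor:main}
Let $n\ge3$.
\begin{enumerate}
\item If $F$ is a non-affine entire SL curve, then $r^{-1}\log\int_{B_r}\|DF\|^n\,dx$ has a finite positive limit as $r\to\infty$.
\item If $F$ is an SL curve in a punctured ball centered at $0$, then either $\|DF(x)\|=O(|x|^{-2})$ as $x\to0$, or $F=A\circ E_s\circ\gamma$ with $A\in\cA$, $s\in\{0,1\}$ and a M\"obius transformation $\gamma$ sending $0$ to $\infty$.
\item If $m\le6$, then a non-affine entire conformal curve $\R^n\to\R^m$, for any calibration, has $(n,m)=(3,6)$ and equals $E_0$ or $E_1$ up to similarities of the domain and the target.
\end{enumerate}
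\end{corollary}

The first step of the proof applies to all calibrations.

\begin{theorem}\label{thm:WV}
Let $3\le n\le m$, let $\omega\in\Lambda^n\R^m$ be a calibration, and let $F$ be a conformal $\omega$-curve outside a closed ball. If $\|DF\|$ is not polynomially bounded near infinity, then a sequence of rescalings of $F$ converges to an entire curve $(t,y)\mapsto e^t\phi(y)$, where $\phi\colon\R^{n-1}\to\mathbb S^{m-1}$ is an isometric immersion. Consequently, $\omega$ admits an entire curve that is not of polynomial growth if and only if it calibrates the cone over such an immersion.
\end{theorem}

For example, every entire coassociative curve has polynomial growth. Indeed, the link of a coassociative cone is totally real in $\mathbb S^6$, and by Ejiri's theorem \cite{Ejiri} it can have constant curvature only if the constant is $1$ or $1/16$.

To prove Theorem \ref{thm:WV}, we rescale at maximum points as in the Wiman--Valiron method \cite{Hayman}; a different rescaling principle for curves is given in \cite{IkoPim}. We use the $n$-subharmonicity of $\log\|DF\|$. Iliashenko \cite{Ili} applied this property to critical points, following Ma and Qing \cite{MQ}.

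For SL curves the limit is $E_0$, and the main work is to pass from the limit back to $F$. Near $E_0$, the equation is a system of finite type in the sense of \cite{Spencer}. Modulo symmetries, its linearization has one solution that decays as $t\to+\infty$ and $2n$ solutions that decay as $t\to-\infty$. A second-order obstruction prevents the two kinds from occurring together. Hence a curve close to $E_0$ is either some $E_s$, or it remains close to $E_0$ all the way to $t=-\infty$. In the second case, we transport the closeness from the maximum points back to a fixed ball.

\subsection{A periodic submanifold in dimension four}
The second case does occur locally, so Theorem \ref{thm:main} is not a consequence of local rigidity. Let $Q=\{|\re z|<\frac12,\ |\im z|<\frac12\}\subset\C$, and let $\chi$ be the Riemann map from $Q$ onto the unit disk with $\chi(0)=0$ and $\chi'(0)>0$. The level curves of $|\chi|$ are the orbits of its Hamiltonian flow. Let $\vartheta\colon Q\setminus\{0\}\to\R/4\Z$ be the angle variable: it vanishes on the positive real axis and increases counterclockwise, in proportion to time, by $4$ along each orbit. Set
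\begin{align*}
M_0&=\Bigl\{z\in(Q\setminus\{0\})^4\colon |\chi(z_1)|=\dots=|\chi(z_4)|,\ \textstyle\sum_j\vartheta(z_j)=0\Bigr\},\\
\Lambda&=\bigl\{k\in\Z[i]^4\colon k_1\equiv k_2\equiv k_3\equiv k_4 \bmod (1+i)\bigr\}.
\end{align*}

\begin{theorem}\label{thm:periodic}
The image of $M=\overline{M_0}+\Lambda$ in the flat torus $\C^4/\Lambda$ is compact. Outside nine points it is a real-analytic, conformally flat Lagrangian submanifold of constant phase. Four of these points are transverse double points, and five are conical singularities modeled on the Harvey--Lawson cone.
\end{theorem}

Thus a rotation of $M$ is Special Lagrangian. See \cite{Joyce} for the general theory of conical singularities. The example was suggested by Tkachev's periodic minimal hypersurface in $\R^4$ \cite{Tkachev}, which has singularities of Clifford type.

Section \ref{sec:periodic} proves Theorem \ref{thm:periodic} and is not used later. Section \ref{sec:rescaling} contains the rescaling argument and Section \ref{sec:decay} the analysis near the cone. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:proofs}.

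\section{A periodic submanifold}\label{sec:periodic}

Write $\chi^2=e^w$ with $w=\rho+i\varphi$. By the Schwarz--Christoffel formula, $dz=(\cosh w)^{-1/2}dw$ up to a positive constant factor, which we disregard. Let $D=|\cosh w|$ and $\tau(\rho,\varphi)=\int_0^\varphi d\varphi/D$. The area form is $d\rho\wedge d\tau$, and $\vartheta=\tau/P$ with $P(\rho)=\tau(\rho,\pi)$. So $M_0$ is locally given by $\rho_1=\dots=\rho_4=\rho$ and $\sum\tau_j=0$. It is a real-analytic Lagrangian submanifold diffeomorphic to $\R\times\mathbb T^3$.

\begin{lemma}\label{lem:M0}
The submanifold $M_0$ has constant phase and is conformally flat.
\end{lemma}

\begin{proof}
Put $a=\frac12\sinh2\rho$, $c=\cosh2\rho$ and $\eta=-\frac12\sin2\varphi$. Then
\begin{equation}\label{eq:elliptic}
D\,dD=a\,d\rho+\eta\,d\varphi,\qquad \eta^2+D^4-cD^2+a^2=0,\qquad \tanh w=\frac{a-i\eta}{D^2}.
\end{equation}
By analyticity, it suffices to work on the non-empty open part of $M_0$ where the $D_j$ are distinct and the $\eta_j$ are non-zero. Latin indices run from $1$ to $4$ and Greek indices from $1$ to $6$.

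\emph{The metric.} For fixed $\rho$, the middle equation in \eqref{eq:elliptic} defines an elliptic curve with holomorphic differential $d\tau=dD/\eta$, and $\varphi=0$ is a branch point of $D$. Since $\sum\tau_j=0$, Abel's theorem shows that the points $(D_j,\eta_j)$ are the zeros of a linear combination of $1,D,D^2,\eta$. The $D_j$ are distinct, so $\eta_j=q(D_j)$ for a real polynomial $q=q_0+q_1D+q_2D^2$. Hence the $D_j$ are the roots of the quartic $\Pi=q^2+D^4-cD^2+a^2$. Set
\[
\kappa_j=\frac1{D_j},\qquad \kappa_5=\kappa=\frac{q_1}{q_0-ia},\qquad \kappa_6=\bar\kappa .
\]
Then $\sum\kappa_j=-\Pi'(0)/\Pi(0)=-2\re\kappa$, and so $\kappa\ne0$. Differentiating $\Pi(D_j)=0$ along $M_0$ and using \eqref{eq:elliptic} gives
\[
\kappa_j\,d\varphi_j=-\frac{2(dq)(D_j)}{\Pi'(D_j)}-\frac{2aq'(D_j)}{D_j\Pi'(D_j)}\,d\rho ,
\]
where $d$ acts on the coefficients of $q$. By the residue theorem, $\sum\kappa_j\,d\varphi_j=2aq_1\Pi(0)^{-1}d\rho=2(\im\kappa)\,d\rho$. Let $\xi_j=d\varphi_j$, $\xi_5=i\,d\rho$ and $\xi_6=-i\,d\rho$. For the induced metric $g=\sum\kappa_j|dw_j|^2$, we have shown that
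\[
\sum\kappa_\alpha=0,\qquad \sum\kappa_\alpha\xi_\alpha=0,\qquad \sum\kappa_\alpha\xi_\alpha^2=g .
\]
So $(\xi_\alpha)$ identifies the complexified tangent space isometrically with $\one^\perp/\C\one$, where $\one=(1,\dots,1)$ and $\C^6$ carries the bilinear form with weights $\kappa_\alpha$. With $\xi_{\alpha\beta}=\xi_\alpha-\xi_\beta$, it follows for distinct indices that
\begin{equation}\label{eq:ortho}
\langle\xi_{\alpha\beta},\xi_{\alpha\beta}\rangle=\kappa_\alpha^{-1}+\kappa_\beta^{-1},\qquad
\langle\xi_{\alpha\beta},\xi_{\alpha\gamma}\rangle=\kappa_\alpha^{-1},\qquad
\langle\xi_{\alpha\beta},\xi_{\gamma\delta}\rangle=0 .
\end{equation}

\emph{The phase.} Define $A_j$ by $\kappa A_j=\cosh\bar w_j/\cosh w_j=c-2a\tanh w_j$. Then $|A_j|^2=N\coloneqq|\kappa|^{-2}$. From \eqref{eq:elliptic} and $\eta_j=q(D_j)$ we get
\begin{equation}\label{eq:A}
2\re(\kappa A_j)=2c-4a^2\kappa_j^2,\qquad 2\re A_j=4a^2\kappa_j+\mu,
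\end{equation}
where $\mu=(2cq_0+4a^2q_2)/q_1$. The $A_j$ are therefore the four distinct roots of
\[
(A+N/A-\mu)^2+4a^2(\kappa A+\bar\kappa N/A-2c)=0 .
\]
Their first two elementary symmetric functions are $2\mu-4a^2\kappa$ and $\mu^2+2N-8a^2c$. Together with $4a^2\kappa_jA_j=A_j^2+N-\mu A_j$, Vieta's formulas give
\begin{equation}\label{eq:vieta}
A_1A_2A_3A_4=N^2,\qquad \sum A_j(\kappa+\kappa_j)=4c-\mu\kappa .
\end{equation}
Since $\sum\kappa_j\,dw_j=-2\bar\kappa\,d\rho$, the form $dz_1\wedge\dots\wedge dz_4$ is a real form times $i\bar\kappa\prod(\cosh w_j)^{-1/2}$. The square of this factor, divided by its conjugate, equals $(\bar\kappa/\kappa)^2\prod(\kappa A_j)=1$. So the phase is constant and $M_0$ is minimal.

\emph{The second fundamental form.} It is described by the trace-free cubic form $C=\im\sum\dot{\bar z}_j\ddot z_j$, computed along curves in $M_0$. With $\ell=z''/z'=-\frac12\tanh w$,
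\[
C=\sum\kappa_j\bigl(\dot\rho\ddot\varphi_j-\dot\varphi_j\ddot\rho+|\dot w_j|^2\im(\ell_j\dot w_j)\bigr).
\]
Differentiating $\sum\tau_j=0$ twice shows that the terms with second derivatives add up to $-\dot\rho\sum\operatorname{Hess}\tau(\dot w_j,\dot w_j)$. Here $D\tau_{\varphi\varphi}=-2\im\ell$ and $D\tau_{\rho\varphi}=2\re\ell$. Hence $C\equiv\sum\kappa_j\re(\ell_j\xi_{j5}^3)$ modulo $d\rho^3$. We claim that
\begin{equation}\label{eq:cubic}
8aC=\sum_{\alpha<\beta}b_{\alpha\beta}\kappa_\alpha\kappa_\beta\,\xi_{\alpha\beta}^3,
\end{equation}
where $b$ is antisymmetric and
\[
b_{jk}=0,\qquad b_{j5}=A_j-c/\kappa,\qquad b_{j6}=\bar A_j-c/\bar\kappa,\qquad b_{56}=c/\kappa-c/\bar\kappa .
\]
The two sides agree modulo $d\rho^3$, because $4a\ell_j=\kappa A_j-c$. By \eqref{eq:ortho}, the trace of the right side is $\sum T_\alpha\xi_\alpha$ with $T_\alpha=\sum_\beta b_{\alpha\beta}(\kappa_\alpha+\kappa_\beta)$. By \eqref{eq:A} and \eqref{eq:vieta}, $T_\alpha=\kappa_\alpha(\mu-c/\kappa-c/\bar\kappa)$ for every $\alpha$, so this trace vanishes. As $d\rho^3$ is not trace-free, \eqref{eq:cubic} follows.

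\emph{The curvature.} By the Gauss equation, \eqref{eq:ortho} and \eqref{eq:cubic}, the curvature tensor is a multiple of
\[
\sum_{\alpha<\beta<\gamma}\kappa_\alpha\kappa_\beta\kappa_\gamma K_{\alpha\beta\gamma}(\xi_{\alpha\beta}\wedge\xi_{\alpha\gamma})^2,
\qquad K_{\alpha\beta\gamma}=b_{\alpha\beta}b_{\alpha\gamma}+b_{\beta\alpha}b_{\beta\gamma}+b_{\gamma\alpha}b_{\gamma\beta}.
\]
Call a function of triples \emph{split} if it has the form $h_{\alpha\beta}+h_{\beta\gamma}+h_{\alpha\gamma}$ with $h$ symmetric. Since $g=\sum_\gamma\kappa_\gamma\xi_{\alpha\gamma}^2$, the tensor $\sum_\gamma\kappa_\gamma(\xi_{\alpha\beta}\wedge\xi_{\alpha\gamma})^2$ is a Kulkarni--Nomizu product with $g$. Thus the Weyl tensor vanishes if $K$ is split.

Modulo split functions, $K$ equals $-\frac12(b_{\alpha\beta}+b_{\beta\gamma}+b_{\gamma\alpha})^2$. On the triples $jkl$, $jk5$, $jk6$ and $j56$, the sum in parentheses is $0$, $A_k-A_j$, $\bar A_k-\bar A_j$ and $A_j-\bar A_j$. So, again modulo split functions, $K$ takes the values $0$, $f_{jk}$, $\bar f_{jk}$ and $0$, where $f_{jk}=A_jA_k$. By \eqref{eq:vieta}, $\bar f_{jk}=f_{lm}$ for complementary pairs. Hence $\re f$ has the same sum $3r$ over every triangle, and $\im f_{jk}=x_j+x_k$ for $x_j=\frac12\sum_{k\ne j}\im f_{jk}$. The choice
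\[
h_{jk}=\re f_{jk}-r,\qquad h_{j5}=\tfrac r2+ix_j,\qquad h_{j6}=\tfrac r2-ix_j,\qquad h_{56}=-r
\]
shows that $K$ is split.
\end{proof}

We extend $\rho$ across the sides of $Q$ by odd reflection, so that $\rho(z+1)=\rho(z+i)=-\rho(z)$. We extend $\vartheta$ by $\vartheta(z+1)=\vartheta(z+i)=\vartheta(z)+2$. The reflections in the right and top sides of $Q$ then send $\vartheta$ to $-\vartheta$ and $2-\vartheta$. The set $M_0+\Lambda$ consists of the points where the $\rho(z_j)$ have a common finite non-zero value and $\sum\vartheta(z_j)=0$.

\begin{lemma}\label{lem:coordinates}
There is an odd analytic function $\eps=\eps(\rho)$ with $\eps'(0)<0$ such that, near every point of $\partial Q$ and for $\eps\neq0$,
\begin{equation}\label{eq:angle}
\vartheta=l+1-\sgn y+\sgn(\eps)\frac{\log|y|}{\log|\eps|}
\end{equation}
for an integer $l$ and a real-analytic function $y$. Away from the vertices, $y>0$ and $(\eps,y)$ are coordinates. At a vertex, $\eps=xy$ for a real-analytic coordinate $x+iy$ whose differential there is complex linear, with the same modulus at all four vertices.
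\end{lemma}

\begin{proof}
By rotational symmetry, it suffices to treat the vertex $(1+i)/2$ and the right side. Near the vertex, write $w=\frac{i\pi}2+\frac i2(\alpha+i\beta)^2$, so that $\rho=-\alpha\beta$ and $Q$ is the quadrant $\alpha,\beta>0$. The area form is $f\,d\alpha\wedge d\beta$, where $f>0$ is analytic, symmetric and even in each variable. Along level curves, $d\tau=f\,d\alpha/\alpha$. Splitting the power series of $f$, write $f=\nu(\rho)+(\alpha\partial_\alpha-\beta\partial_\beta)H$. Here $\nu>0$ is even, and $H$ is antisymmetric and even in each variable. Since $\vartheta=\frac12$ on the diagonal,
\[
\tau-\tfrac12P=\tfrac12\nu\log(\alpha/\beta)+H\quad\text{in }Q.
\]
For $|\varphi|<\pi/2$, the function $\tau$ is analytic and even in $\rho$. Fixing $\beta>0$, we conclude that $P=-\nu\log|\eps|$, where $\eps=-\rho e^{2m(\rho)}$ with $m$ even and analytic. Put $x=\alpha e^{m+H/\nu}$ and $y=\beta e^{m-H/\nu}$. Then $xy=\eps$, and $\tau=-\nu\log y$ in $Q$. This is \eqref{eq:angle} with $l=0$ in one quadrant, and the reflections give it in the other three. Along the right side, take $y=e^{-\tau/\nu}$.
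\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
By Lemma \ref{lem:M0} and continuity, it remains to describe $M$ near the origin and near the points of $(\partial Q)^4$. On each level curve, $1/D$ is proportional to $|1+\chi^4|^{-1}$. Integrating this power series shows that $\frac\pi2\vartheta-\arg\chi$ is real-analytic near $0$ and vanishes there. In the coordinates $|\chi(z_j)|e^{i\pi\vartheta(z_j)/2}$, the set $M_0$ is the Harvey--Lawson cone up to a rotation.

Consider a point of $(\partial Q)^4$ whose first $k$ coordinates are vertices, and let $l=\sum l_j$. By \eqref{eq:angle}, the set $M_0+\Lambda$ is given near this point by $\eps_1=\dots=\eps_4=\eps\ne0$ and
\[
y_1y_2y_3y_4=(-1)^{(L+l)/2}\eps^L\quad\text{for some integer }L\equiv l\bmod 2 .
\]
If $k=0$, then $L=0$ and the closure is smooth. If $k\ge1$, then $0<L<k$, since $y_j$ and $\eps/y_j$ are small for $j\le k$. For $L=1$, the closure is an analytic graph over $(y_1,\dots,y_4)$, namely $\eps=\pm\prod y_i$ and $x_j=\pm\prod_{i\ne j}y_i$ for $j\le k$. The case $L=k-1$ reduces to this one if we replace $y_j$ by $x_j$ for $j\le k$ and by $1/y_j$ for $j>k$. For $k\le3$, the parity leaves at most one value of $L$, so $M$ is smooth. For $k=4$ and odd $l$, the values $L=1,3$ give two transverse sheets.

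Finally, let $k=4$ and $L=2$. After changing the sign of $(x_1,y_1)$ if necessary, the equations are $x_jy_j=\eps$ and $y_1y_2=x_3x_4$. The closure of their solution set is parametrized by
\begin{align*}
(y_1,y_2,x_3,x_4)&=\lambda(\cos\phi\cos\psi,\ \sin\phi\sin\psi,\ \cos\phi\sin\psi,\ \sin\phi\cos\psi),\\
(x_1,x_2,y_3,y_4)&=\mu(\sin\phi\sin\psi,\ \cos\phi\cos\psi,\ \sin\phi\cos\psi,\ \cos\phi\sin\psi).
\end{align*}
With $Z_j=x_j+iy_j$, this reads
\begin{align*}
Z_1+Z_2\pm(Z_3-Z_4)&=(\mu+i\lambda)e^{\pm i(\phi-\psi)},\\
Z_2-Z_1\pm(Z_3+Z_4)&=(\mu-i\lambda)e^{\pm i(\phi+\psi)} .
\end{align*}
These four orthogonal linear forms have equal moduli and non-negative product, so we obtain the Harvey--Lawson cone. The points with $k=4$ form eight classes modulo $\Lambda$, four for each parity of $l$. Together with the origin, they are the nine singular points.
\end{proof}

\begin{remark}
Planes, the Lagrangian catenoid studied in \cite{Blair}, and the images of the $E_s$ lie in closed four-dimensional real-analytic sets with at most one singular point. The connected analytic manifold $M_0$ has unbounded curvature near several points, so none of its open pieces is similar to a piece of these. On the other hand, its dilations about the origin converge smoothly to the cone.
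\end{remark}

\section{A rescaling lemma}\label{sec:rescaling}

In this section $3\le n\le m$, and $F$ is a conformal curve for an arbitrary calibration. Let $u=\log\|DF\|$. Where $DF\ne0$, the curve is a real-analytic minimal immersion \cite[Theorem 1.1]{IP}. Conformal curves are $n$-harmonic \cite{CKM}, so a local bound on $DF$ gives a local $\mathcal C^{1,\alpha}$-bound \cite{Uhlenbeck}. By Schauder theory, $\mathcal C^1$-convergence of curves is smooth wherever the limit is an immersion.

The Gauss equation for the metric $e^{2u}|dx|^2$ gives, for $v\in\R^n$,
\begin{equation}\label{eq:ricci}
(n-2)\bigl(\nabla^2u(v,v)-(\nabla u\cdot v)^2\bigr)+\bigl(\Delta u+(n-2)|\nabla u|^2\bigr)|v|^2=|\mathrm{II}(v,\cdot)|^2,
\end{equation}
where $\mathrm{II}$ is the second fundamental form.

\begin{lemma}\label{lem:touch}
Let $h(x)=t$, or let $h(x)=a\log|x|+b$ with $a\ne0$. If $u\le h$ in a domain where $h$ is smooth, with equality at some point, then $u=h$ there. Moreover, if $u=t$, then locally $F=z_0+e^t\phi(y)$ for an isometric immersion $\phi$ into $\mathbb S^{m-1}$.
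\end{lemma}

\begin{proof}
Near a contact point $\nabla u\ne0$. For $v=\nabla u/|\nabla u|$, equation \eqref{eq:ricci} gives $\Delta u+(n-2)\nabla^2u(v,v)\ge0$, and $h$ satisfies the corresponding equality. So $u-h$ is a subsolution of a linear uniformly elliptic equation near that point. By Hopf's maximum principle the contact set is open, and it is also closed.

If $u=t$, then \eqref{eq:ricci} gives $\mathrm{II}(\partial_t,\cdot)=0$. The Christoffel symbols of $e^{2t}|dx|^2$ now give $\partial_tDF=DF$. Thus $F-\partial_tF$ is constant, and the second claim follows.
\end{proof}

\begin{lemma}\label{lem:rescale}
Let $F$ be a conformal $\omega$-curve in $\{|x|>1\}$ with $DF$ unbounded near infinity.
\begin{enumerate}
\item If $\|DF\|$ is polynomially bounded near infinity, there is an entire conformal $\omega$-curve $G$ with $\|DG\|=|x|^N$ for some $N>0$.
\item Otherwise, there are $x_l\to\infty$, $N_l\to\infty$ and $O_l\in\mathrm{SO}(n)$ with $O_le_1=x_l/|x_l|$ that have the following property. For $S_l(x)=x_l+N_l^{-1}|x_l|O_lx$, the maps $F\circ S_l$, composed with homotheties of $\R^m$, converge smoothly on compact sets to an entire curve $G$ with $\|DG\|=e^t$.
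\end{enumerate}
\end{lemma}

\begin{proof}
Let $M(\varrho)$ be the maximum of $u$ on $\{|x|=e^\varrho\}$. By Lemma \ref{lem:touch}, a non-constant affine function that dominates $M$ at the ends of an interval dominates it inside. Hence $M$ is convex. It is unbounded above as $\varrho\to\infty$, so it is finite and its right derivative $M'$ has a limit $N\in(0,\infty]$. The two cases are $N<\infty$ and $N=\infty$.

If $N<\infty$, then $M(\varrho+a)-M(\varrho)\to Na$ locally uniformly in $a$. Up to translations, the curves $e^{-\varrho-M(\varrho)}F(e^\varrho x)$ therefore subconverge on $\R^n\setminus\{0\}$. The limit $G$ satisfies $\|DG\|\le|x|^N$, with equality at a point of the unit sphere. By Lemma \ref{lem:touch} equality holds everywhere, and $G$ has a $\mathcal C^1$-extension to the origin.

Let $N=\infty$. For every $l$ there is $\varrho_l\ge l$ such that $N_l=M'(\varrho_l)\ge l$ and
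\[
M'(\varrho_l+2l/N_l)\le(1+1/l)N_l .
\]
Otherwise, iterating $\varrho\mapsto\varrho+2l/M'(\varrho)$ would produce a bounded sequence along which $M'$ grows geometrically. Put $r_l=\exp(\varrho_l+l/N_l)$. Then
\[
M(\log r_l+a/N_l)-M(\log r_l)\to a\quad\text{locally uniformly in }a.
\]
Let $x_l$ be a maximum point of $u$ on $\{|x|=r_l\}$, and choose any $O_l$ as in the statement. We have $N_l\log(|S_l(x)|/r_l)\to t$ locally uniformly. Normalize $F\circ S_l$ to vanish at $0$ and to have a differential of norm one there. A subsequence converges to an entire curve $G$ with $\|DG\|\le e^t$ and equality at $0$. Lemma \ref{lem:touch} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WV}]
The first claim follows from Lemmas \ref{lem:rescale} and \ref{lem:touch}. Conversely, if $\omega$ calibrates the cone over $\phi$, then $e^t\phi(y)$ is an entire conformal $\omega$-curve, possibly after a reflection in $y$.
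\end{proof}

\section{A decay lemma}\label{sec:decay}

From now on $n\ge3$, and a \emph{germ} is the germ at $0$ of a non-constant SL curve. Let $\cM$ be the group of orientation-preserving M\"obius transformations, viewed as matrices in $\mathrm O(n+1,1)$, and let $\cM_0$ be the stabilizer of $0$. A germ is \emph{standard} if it has the form $A\circ E_s\circ\gamma$ with $A\in\cA$, $s\in\R$ and $\gamma\in\cM$. This property is unchanged by analytic continuation. The dot product is extended complex bilinearly, and $v\wedge w=vw^T-wv^T$.

An SL curve is a minimal Lagrangian immersion, so $\partial_vDF=DF\,\Gamma_v$ with
\begin{equation}\label{eq:Gamma}
\Gamma_vw=(\nabla u\cdot v)w+(\nabla u\cdot w)v-(v\cdot w)\nabla u+iC_vw .
\end{equation}
Here $C$ is a real, symmetric, trace-free $3$-tensor and $C_v$ is the matrix of $C(v,\cdot,\cdot)$. Note that $\Gamma_v\in\mathfrak g\coloneqq\R I\oplus\mathfrak{su}(n)$ for real $v$. For the curve $E_s$, differentiating \eqref{eq:Es} gives
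\begin{equation}\label{eq:expansion}
u=t+O(s^2),\qquad C=C^0+2se^{-nt}P+O(s^2)
\end{equation}
locally, together with all derivatives. As cubic polynomials,
\[
C^0=\tfrac1n\sum\theta_j^3,\qquad P=(n-1)t^3-3t|y|^2 .
\]

\subsection{The cone}

\begin{lemma}\label{lem:cone}
A germ with $u=t$ has the form $A\circ E_0\circ O$, where $A\in\cA$ and $O\in\mathrm{SO}(n)$ fixes $e_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:touch}, we may assume $F=e^t\phi(y)$, and $C$ is a tensor on $\R^{n-1}$. The unitary frame $U=(i\phi,\partial_2\phi,\dots,\partial_n\phi)$ satisfies
\[
\partial_kU=iUS_k,\qquad S_k=\begin{pmatrix}0&e_k^T\\ e_k&C_k\end{pmatrix},\qquad 2\le k\le n.
\]
The compatibility conditions split into $\partial_kS_l=\partial_lS_k$ and $[S_k,S_l]=0$. By the first, $\nabla C$ is symmetric and trace-free, so $\Delta C=0$. Tracing the second gives
\begin{equation}\label{eq:nondeg}
\operatorname{tr}(C_vC_w)=(n-2)\,v\cdot w\qquad\text{for }v,w\perp e_1 .
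\end{equation}
Thus $0=\Delta|C|^2=2|\nabla C|^2$, and the $S_k$ are constant. We diagonalize them simultaneously by an orthogonal matrix. Up to a unitary map, $\phi=(a_je^{i\xi_j\cdot y})_j$, where the vectors $a_j(1,\xi_j)$ are the rows of that matrix. Moreover, $\sum\xi_j=0$ because the $S_k$ are trace-free. Summing $1+\xi_j\cdot\xi_k=a_j^{-2}\delta_{jk}$ over $k$ gives $a_j^{-2}=n$. So the $\xi_j$ have the same Gram matrix as the $\nabla\theta_j$, and $F=A\circ E_0\circ O$ with $A$ unitary and $O$ orthogonal. By interchanging $\theta_1$ and $\theta_2$, we can arrange that $\det O=1$. Then $\det A=1$.
\end{proof}

We call $\zeta\in\C^n\setminus\{0\}$ \emph{umbilic} if the form $C^0_\zeta$ is a multiple of the dot product on $\zeta^\perp=\{v\colon\zeta\cdot v=0\}$.

\begin{lemma}\label{lem:umbilic}
Every umbilic vector $\zeta$ is a multiple of $e_1$, of $e_1\pm i\nabla\theta_j$, or of $\nabla\theta_j-\nabla\theta_k$. In particular, $\zeta\cdot\zeta\ne0$. If $\zeta+\epsilon\zeta'$ is umbilic over $\C[\epsilon]/(\epsilon^2)$, then $\zeta'\in\C\zeta$.
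\end{lemma}

\begin{proof}
Put $\theta_{n+1}=it$ and $\theta_{n+2}=-it$. Let $\kappa_j=1/n$ for $j\le n$ and $\kappa_{n+1}=\kappa_{n+2}=-1/2$. Give $\C^{n+2}$ the form $\langle a,a'\rangle=\sum\kappa_\alpha a_\alpha a'_\alpha$. The vector $\one=(1,\dots,1)$ is null, and $v\mapsto\theta(v)=(\theta_\alpha(v))$ is an isometry from $\C^n$ onto a complement of $\C\one$ in $\one^\perp$. Also $C^0=\sum\kappa_\alpha\theta_\alpha^3$. Let $d_{\alpha\beta}$ be the vector, supported on $\{\alpha,\beta\}$, with $\langle d_{\alpha\beta},a\rangle=a_\alpha-a_\beta$.

Suppose that $C^0_\zeta+bI$ vanishes on $\zeta^\perp$. Let $Z=\theta(\zeta)+b\one$ and $W=\operatorname{span}(\one,Z)$. The assumption means that $\sum\kappa_\alpha Z_\alpha a_\alpha a'_\alpha=0$ for $a,a'\in W^\perp$. So componentwise multiplication by $Z$ maps $W^\perp$ into $W$. Since $\dim W^\perp=n>2$, some entry of $Z$ vanishes. An element of $W$ that vanishes in this entry is a multiple of $Z$. Hence every $a\in W^\perp$ is constant on the support of $Z$. This support contains two indices $\alpha\ne\beta$, as $\langle Z,\one\rangle=0$. Then $d_{\alpha\beta}\in W$, so $d_{\alpha\beta}\in\C Z$. Thus $\zeta\cdot v=\langle Z,\theta(v)\rangle$ is a multiple of $\theta_\alpha(v)-\theta_\beta(v)$, as claimed.

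For the last claim, let $Z+\epsilon Z'$ be the corresponding vector and let $\gamma,\delta\notin\{\alpha,\beta\}$ be distinct. Since $\langle Z,Z\rangle\ne0$, some $a=d_{\gamma\delta}+\epsilon\mu Z$ is orthogonal to $\one$ and to $Z+\epsilon Z'$. Testing the assumption with $a'=a$ gives $Z'_\gamma/\kappa_\gamma+Z'_\delta/\kappa_\delta=0$. There are at least three indices outside $\{\alpha,\beta\}$, so $Z'$ vanishes at all of them. Hence $Z'\in\C Z$.
\end{proof}

\subsection{Finite type}
For an integer $k$ chosen below, put
\[
J_F=(\nabla u,\dots,\nabla^{k+1}u,\,C,\dots,\nabla^{k-1}C).
\]
Composing $F$ with an element of $\cA$ does not change $J_F$, and $J_{E_0}$ is a constant $J^0$. We measure the distance of a germ from the cone by
\[
\eps(F)=|J_F(0)-J^0| .
\]
Let $\jet F$ be the Taylor polynomial of $F$ at $0$ of a fixed order, at least $k+2$.

\begin{lemma}\label{lem:finite}
There are $k$ and $\eps_0,\lambda>0$ with the following properties. A germ with $\eps(F)\le\eps_0e^{-\lambda R}$ continues to an SL curve on $B_R$, and
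\begin{equation}\label{eq:gronwall}
|J_F(x)-J^0|\le\eps(F)e^{\lambda|x|}\quad\text{in }B_R.
\end{equation}
For all $R$ and $r$, two germs with $\jet F$ and $\jet G$ sufficiently close to $\jet E_0$ satisfy
\begin{equation}\label{eq:lipschitz}
\|F-G\|_{\mathcal C^r(B_R)}\le c(R,r)\,|\jet F-\jet G| .
\end{equation}
If $F(0)=E_0(0)$, $DF(0)=DE_0(0)$ and $\eps(F)$ is small, then $|\jet F-\jet E_0|$ is comparable to $\eps(F)$.
\end{lemma}

\begin{proof}
The imaginary and real parts of $\partial_a\Gamma_b-\partial_b\Gamma_a+[\Gamma_a,\Gamma_b]=0$ have the form
\begin{align*}
\partial_aC_b-\partial_bC_a&=\text{a polynomial in }(\nabla u,C),\\
e_a\wedge\nabla\partial_bu-e_b\wedge\nabla\partial_au+[C_a,C_b]&=\text{a polynomial in }\nabla u .
\end{align*}
Differentiate the first equation $k-1$ times and the second $k$ times. This gives a linear algebraic system for $(\nabla^kC,\nabla^{k+2}u)$. Its matrix depends only on $C$, and its right side is a polynomial in $J_F$. We claim that the matrix is injective at $C=C^0$ for some $k$.

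An element of its kernel defines a homogeneous polynomial solution $(T,H)$ of degree $k$ of the constant-coefficient system
\begin{gather*}
\partial_aT_b=\partial_bT_a,\qquad \partial_aH_b=\partial_bH_a,\\
e_a\wedge H_b-e_b\wedge H_a+[T_a,C^0_b]+[C^0_a,T_b]=0 .
\end{gather*}
Here $T$ is a symmetric trace-free $3$-tensor and $H$ is a symmetric matrix. Consider an element $(T,H)$ of the kernel of the symbol at $\zeta\in\C^n\setminus\{0\}$. The first two equations give $T=p\,\zeta^{\otimes3}$ and $H=q\,\zeta^{\otimes2}$, with $p\,\zeta\cdot\zeta=0$. For $K=pC^0_\zeta+qI$, the third becomes $(\zeta\cdot w)Kv\wedge\zeta=(\zeta\cdot v)Kw\wedge\zeta$. Hence the form $K$ vanishes on $\zeta^\perp$. No umbilic vector is null, so $p=0$. Then $q=0$, as $n\ge3$. By the Nullstellensatz, the ideal generated by the maximal minors of the symbol contains all monomials of some degree $k$. These minors annihilate every solution, which proves the claim.

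The matrix remains injective for $C$ near $C^0$. Hence there is a real-analytic map $\Phi$, defined near $J^0$ and vanishing there, such that $\nabla J_F=\Phi(J_F)$ wherever $J_F$ is near $J^0$. Integrate this equation and $\partial_vDF=DF\,\Gamma_v$ along rays from the origin. Gr\"onwall's inequality gives existence on $B_R$ and \eqref{eq:gronwall}. The result is real-analytic in the endpoint and agrees with the data of $F$ near $0$, so it defines an SL curve extending $F$. The remaining claims follow from smooth dependence on the initial values $F(0)$, $DF(0)$ and $J_F(0)$.
\end{proof}

\subsection{Linearization}
Write a map near $E_s$ as $F=E_s+DE_s\cdot V$, where $V=X+iY$ for real vector fields $X$ and $Y$. Let $u$, $C$ and $\Gamma$ refer to $E_s$. Since $\Gamma_vw=\Gamma_wv$, we have $DF=DE_s(I+N)$ with $N=DV+\Gamma_V$. By \eqref{eq:Gamma}, the class of $N$ modulo $\mathfrak g$ is
\[
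\cL_sV=\bigl(\mathcal SX-C_Y,\ \ DY-DY^T+2Y\wedge\nabla u,\ \ \operatorname{div}Y+n\nabla u\cdot Y\bigr),
\]
where $\mathcal SX$ is the trace-free symmetric part of $DX$. Near $I$, the group $(0,\infty)\cdot\mathrm{SU}(n)$ is an analytic graph over $\mathfrak g$. So an SL curve $F$ satisfies
\begin{equation}\label{eq:nonlinear}
\cL_sV=\mathcal Q(N)+O(|N|^3),
\end{equation}
where $\mathcal Q$ is a fixed quadratic map and the remainder is an analytic function of $N$.

The operator $\cL_0$ has constant coefficients. Let $\cK$ be its kernel on $\R^n$. It contains the space $\cK_0$ of fields induced by the action of $\cA\times\cM_0$ on $E_0$. It also contains the field $V_-=\frac{2i}ne^{-nt}e_1$ induced by $s\mapsto E_s$. In computations with exponentials, we complexify $X$ and $Y$ separately. Put
\[
\sigma=\frac{2n}{n-2}.
\]

\begin{lemma}\label{lem:kernel}
We have $\cK=\cK_0\oplus\R V_-\oplus\cK_+$. The complexification of $\cK_+$ has a basis of $2n$ solutions $(X,Y)=(p,\zeta+2e_1)e^{\zeta\cdot x}$, one for each $\zeta=\sigma(e_1\pm i\nabla\theta_j)$.
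\end{lemma}

\begin{proof}
The pair $(p,q)e^{\zeta\cdot x}$ is a solution if and only if
\begin{equation}\label{eq:symbol}
(p\odot\zeta)_0=C^0_q,\qquad q\wedge(\zeta+2e_1)=0,\qquad q\cdot(\zeta+ne_1)=0,
\end{equation}
where $(p\odot\zeta)_0$ is the trace-free symmetric product. Let $\zeta\ne0$ and $(p,q)\ne0$. The first equation determines $p$ from $q$, so $q\ne0$. If $\zeta=-2e_1$, then $q\perp e_1$, and $C^0_q$ is both scalar and trace-free on $e_1^\perp$. This contradicts \eqref{eq:nondeg}. So we may normalize $q=\zeta+2e_1$. Since $C^0_{e_1}=0$, the vector $\zeta$ is umbilic, and
\begin{equation}\label{eq:quadric}
\zeta\cdot\zeta+(n+2)\,\zeta\cdot e_1+2n=0 .
\end{equation}
On each line in Lemma \ref{lem:umbilic}, this equation has two simple roots. Apart from $-2e_1$, the roots are
\[
-ne_1,\qquad -(e_1\pm i\nabla\theta_j),\qquad \sigma(e_1\pm i\nabla\theta_j),\qquad i(\nabla\theta_j-\nabla\theta_k)\quad(j\ne k).
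\]
Each carries at most one exponential solution, up to a factor. For $\zeta=\sigma(e_1\pm i\nabla\theta_j)$ such a solution exists, because $C^0_{\nabla\theta_j}=(\theta_j+it)(\theta_j-it)-|x|^2$.

The symbol is thus injective outside a finite set. By the Nullstellensatz, the components of a solution satisfy a constant-coefficient ordinary differential equation in each variable. So $\cK$ is finite-dimensional and consists of exponential polynomials.

Suppose that an exponent $\zeta\ne0$ occurs with a non-constant polynomial. Applying the operators $\partial_a-\zeta_a$, we find a solution $\bigl((\zeta'\cdot x)(p,q)+(p',q')\bigr)e^{\zeta\cdot x}$ with $\zeta'\ne0$. Then \eqref{eq:symbol} holds for $(p+\epsilon p',q+\epsilon q',\zeta+\epsilon\zeta')$ over $\C[\epsilon]/(\epsilon^2)$. So $\zeta+\epsilon\zeta'$ is umbilic and satisfies \eqref{eq:quadric}. Lemma \ref{lem:umbilic} and the simplicity of the roots give $\zeta'=0$, a contradiction.

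For a polynomial solution, the leading part of $Y$ is both parallel and orthogonal to $e_1$. Hence $Y=0$ and $X$ is a conformal Killing field. These fields are induced by $\cM_0$ and by the diagonal matrices in $\cA$. Finally, $DE_0=\operatorname{diag}(e^{t+i\theta_j})DE_0(0)$. So the translations of $\C^n$ induce a $2n$-dimensional space of solutions with the exponents $-(e_1\pm i\nabla\theta_j)$. Likewise, the off-diagonal part of $\mathfrak{su}(n)$ induces an $n(n-1)$-dimensional space with the exponents $i(\nabla\theta_j-\nabla\theta_k)$. These account for all solutions with those exponents.
\end{proof}

For $V\in\cK$, write $\jet V=\jet(DE_0\cdot V)$. We take the order of the Taylor polynomials so large that $\jet$ is injective on $\cK$. In the space of Taylor polynomials, fix a complement $\cH$ of $\jet(\cK_0\oplus\R V_-)$ that contains $\jet\cK_+$. The next lemma says that the directions $V_-$ and $\cK_+$ cannot be combined.

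\begin{lemma}\label{lem:obstruction}
Let $F_l$ be germs with $\jet F_l=\jet E_{s_l}+h_l$, where $s_l\to0$, $h_l\in\cH\setminus\{0\}$ and $h_l\to0$. Then $s_l/|h_l|\to0$. A subsequence of $(F_l-E_0)/|h_l|$ converges smoothly on compact subsets of $\R^n$ to $DE_0\cdot V$, where $V\in\cK_+$ and $|\jet V|=1$.
\end{lemma}

\begin{proof}
Write $F_l=E_{s_l}+DE_{s_l}\cdot V_l$. By \eqref{eq:lipschitz} and \eqref{eq:nonlinear}, a subsequence of $V_l/|h_l|$ converges smoothly on compact sets to some $V\in\cK$. Since $\jet V=\lim h_l/|h_l|$ is a unit vector of $\cH$, we have $0\neq V\in\cK_+$. It remains to exclude that $|h_l|/s_l\to\mu\in\R$ along a subsequence.

By \eqref{eq:expansion}, $\cL_s=\cL_0+s\cL'+O(s^2)$ with $\cL'V=(-2e^{-nt}P_Y,0,0)$. Dividing \eqref{eq:nonlinear} by $s_l|h_l|$ gives
\begin{equation}\label{eq:limit}
\cL_0\Bigl(\frac{V_l}{s_l|h_l|}\Bigr)\longrightarrow \Psi\coloneqq\mu\,\mathcal Q(DV+\Gamma_V)-\cL'V
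\end{equation}
smoothly on compact sets. The limit is a finite sum of exponentials. Those from $\mathcal Q$ have exponents with real part $2\sigma e_1$, and those from $\cL'V$ have exponents with real part $(\sigma-n)e_1$. As $V$ is real and non-zero, it contains an exponent $\sigma e_1+\eta$ with $\eta=i\sigma\nabla\theta_j$. Put
\[
\zeta_*=(\sigma-n)e_1+\eta,\qquad q=(\sigma+2)e_1+\eta,\qquad \psi=(P_q,0,0).
\]
The coefficient of $e^{\zeta_*\cdot x}$ in $\Psi$ is a non-zero multiple of $\psi$.

We claim that the symbol $\cL_0(\zeta_*)$ is injective and that $\psi$ is not in its range. We have
\[
(\zeta_*+2e_1)\cdot(\zeta_*+ne_1)=-(n-2)\sigma(\sigma+1)\ne0 .
\]
So if the last two components of $\cL_0(\zeta_*)(p',q')$ vanish, then $q'=0$. This gives injectivity. If $\psi$ were in the range, then $P_q=(p'\odot\zeta_*)_0$ would be a multiple of the dot product on $\zeta_*^\perp$. But for $v\in\zeta_*^\perp$,
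\[
P(q,v,v)+(\sigma+2)\,v\cdot v=v_1\bigl(n(\sigma+2)v_1-2\eta\cdot v\bigr)=(n+2)\sigma v_1^2 .
\]
The right side is not identically zero on $\zeta_*^\perp$. It vanishes on a real unit vector orthogonal to $e_1$ and $\nabla\theta_j$, so it is not a multiple of $v\cdot v$. The claim follows.

The augmented matrix $(\cL_0(\zeta_*)\,|\,\psi)$ therefore has a non-zero maximal minor. Expand the same minor of $(\cL_0(\zeta)\,|\,\psi)$ along its last column. The cofactors form a row of polynomials $\Pi(\zeta)$ with $\Pi(\zeta)\cL_0(\zeta)\equiv0$ and $\Pi(\zeta_*)\psi\ne0$. Applying $\Pi(\partial)$ to \eqref{eq:limit} gives $\Pi(\partial)\Psi=0$. This contradicts the linear independence of exponentials.
\end{proof}

\subsection{Decay}

\begin{lemma}\label{lem:decay}
There are $\eps_1,c>0$ and $\delta\in(0,1)$ such that the following holds. If $F$ is a non-standard germ with $\eps(F)\le\eps_1$, then there is $\beta\in\cM$ with $|\beta-I|\le c\,\eps(F)$ such that $F\circ\beta$ continues to an SL curve on
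\[
\cD=\bigcup_{r\ge0}B_{1+\delta r}(-re_1)
\]
and satisfies $|J_{F\circ\beta}-J^0|\le c\,\eps(F)$ there.
\end{lemma}

\begin{proof}
Let $T(x)=x-Le_1$. We first find $L$ and $c_0$ such that, for every non-standard germ with $\eps(F)$ small, some $\gamma\in\cM_0$ satisfies
\begin{equation}\label{eq:step}
|\gamma-I|\le c_0\,\eps(F),\qquad \eps(F\circ\gamma\circ T)\le\tfrac12\eps(F).
\end{equation}
Here and below, germs are continued by Lemma \ref{lem:finite}.

We may assume that $F(0)=E_0(0)$ and $DF(0)=DE_0(0)$. The group $\cA\times\cM_0$ acts on Taylor polynomials. By the choice of $\cH$, the map $(g,s,h)\mapsto g^{-1}(\jet E_s+h)$, with $h\in\cH$, is a submersion at $(\mathrm{id},0,0)$. So there are $A$, $\gamma$, $s$ and $h$, within distance $c_0\eps(F)$ of the identity or of zero, such that
\[
\jet(A\circ F\circ\gamma)=\jet E_s+h .
\]
By \eqref{eq:lipschitz}, $h\ne0$ because $F$ is not standard.

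For a map $E_0+DE_0\cdot V$, the quantity $J$ is a fixed function of $V$ and its derivatives, since $\Gamma$ is constant for $E_0$. Its linearization $\dot J_V$ is therefore a constant-coefficient operator. Hence $|\dot J_V(-Le_1)|\le c_1e^{-\sigma L}$ for all $V\in\cK_+$ with $|\jet V|=1$, where $c_1$ does not depend on $L$. Fix $L$ with $c_0c_1e^{-\sigma L}<\frac12$. By Lemma \ref{lem:obstruction}, every sequence of non-standard germs with $\eps(F)\to0$ has a subsequence along which
\[
\lim \frac{\eps(F\circ\gamma\circ T)}{|h|}\le c_1e^{-\sigma L}.
\]
Since $|h|\le c_0\eps(F)$, this proves \eqref{eq:step}.

Now iterate. Let $F_0=F$ and $F_{l+1}=F_l\circ\gamma_l\circ T$, so that $\eps(F_l)\le2^{-l}\eps(F)$. The matrices $T^{\pm i}$ have norm $O(1+i^2)$. The products
\[
\beta_l=\gamma_l\,(T\gamma_{l+1}T^{-1})\,(T^2\gamma_{l+2}T^{-2})\cdots
\]
therefore converge, with $|\beta_l-I|\le c\,2^{-l}\eps(F)$ and $\beta_lT=\gamma_lT\beta_{l+1}$. The germs $G_l=F_l\circ\beta_l$ satisfy $G_{l+1}=G_l\circ T$ and $\eps(G_l)\le c\,2^{-l}\eps(F)$. Thus $G_0=F\circ\beta_0$ continues along the ray $\{-re_1\colon r\ge0\}$, with
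\[
|J_{G_0}(-re_1)-J^0|\le c\,2^{-r/L}\eps(F).
\]
Choose $\delta\in(0,1)$ with $\lambda\delta\le L^{-1}\log2$. For small $\eps_1$, Lemma \ref{lem:finite} continues $G_0$ to each ball $B_{1+\delta r}(-re_1)$ with the required bound. The values of $r$ for which the ball contains a given point form an interval, so these continuations agree.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $F$ is defined on $\Omega=\{|x|>1\}$. Non-constant SL curves are real-analytic immersions \cite[Theorem 1.5]{Iko26}. This applies to $F$, and it also excludes case (1) of Lemma \ref{lem:rescale}. So case (2) holds. By Lemma \ref{lem:cone}, after composing the $O_l$ with a rotation that fixes $e_1$, we have $\eps(F\circ S_l)\to0$.

Suppose first that $F\circ S_l$ is standard for some $l$. By analytic continuation, $F=A\circ E_s\circ\gamma$ on $\Omega$. If $\gamma(\infty)\ne\infty$, then $DF\to0$ at infinity. Hence $\gamma$ is a similarity. A translation in $t$ reduces $s\ne0$ to $s=\pm1$, and $E_{-1}(t,y)$ is a unimodular multiple of $E_1(-t,y)$. Interchanging $\theta_1$ and $\theta_2$ restores the orientation. So $F$ has the asserted form.

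We assume from now on that none of these germs is standard, and derive a contradiction. For large $l$, Lemma \ref{lem:decay} gives $\beta_l\to I$ with the following property. For $\gamma_l=S_l\circ\beta_l$, the germ $F\circ\gamma_l$ continues to an SL curve $G_l$ on $\cD$, and
\begin{equation}\label{eq:close}
\sup_{\cD}|J_{G_l}-J^0|\to0 .
\end{equation}

We claim that $\gamma_l(\cD)$ meets $\{|x|\le2\}$ for large $l$. If it does not, then $G_l=F\circ\gamma_l$ on $\cD\setminus\gamma_l^{-1}(\infty)$, and $\gamma_l(\infty)\in\Omega\cup\{\infty\}$. By \eqref{eq:close}, $\|DG_l(-re_1)\|$ decays exponentially in $r$. If $\gamma_l(\infty)\in\Omega$, it would instead be comparable to $r^{-2}$, as $F$ is an immersion. So $\gamma_l(\infty)=\infty$, and $\beta_l$ is a similarity close to the identity. Then $\gamma_l(\cD)$ contains a Euclidean cone of fixed aperture, with vertex $x_l+o(|x_l|)$ and axis direction $-x_l/|x_l|+o(1)$. For large $l$ this cone contains the origin, which proves the claim.

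Follow a path in $\gamma_l(\cD)\setminus\{\infty\}$ from $\gamma_l(0)$ to its first point $p_l=\gamma_l(a_l)$ on the sphere $\{|x|=2\}$. By analytic continuation, $G_l=F\circ\gamma_l$ near $a_l$. We may assume that $p_l\to p$. Let $\gamma_l'(x)=\gamma_l(x+a_l)$. Then $\eps(F\circ\gamma'_l)\to0$ by \eqref{eq:close}.

By Lemma \ref{lem:finite}, the germ $F\circ\gamma_l'$ continues to a ball $B_{R_l}$ with $R_l\to\infty$. The set $\gamma_l'(B_{R_l})\cap\Omega$ is connected, being an intersection of two round balls of the sphere with at most one point removed. So the continuation agrees with $F\circ\gamma_l'$ wherever the latter is defined. Since $DF$ is unbounded near infinity, the pole of $\gamma_l'$ lies outside $B_{R_l}$. Write $\gamma_l'=S_l'\circ\beta_l'$, where $S_l'$ is the similarity with the same value and differential at $0$. Then
\[
\beta'_l(x)=\frac{x-|x|^2b_l}{1-2b_l\cdot x+|b_l|^2|x|^2}\qquad\text{with }|b_l|\le1/R_l .
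\]
Hence $\beta_l'\to I$ and $\eps(F\circ S_l')\to0$.

Let $r_l$ be the ratio of $S_l'$, and let $u=\log\|DF\|$. We have $r_l|\nabla u(p_l)|\to1$, so $r_l\ge r_*$ for some $r_*\in(0,1)$. By \eqref{eq:gronwall}, the oscillation of $\nabla u$ on $B_{r_*}(p_l)$ is at most $2e^{\lambda}\eps(F\circ S'_l)/r_*$, which tends to zero. So $\nabla u$ is constant near $p$, and by analyticity on all of $\Omega$. The constant is non-zero because $DF$ is unbounded. By Lemma \ref{lem:cone}, the germs of $F$ are standard. This is the desired contradiction.

Finally, an entire curve with bounded differential is affine by \cite[Theorem 1.1]{Iko25}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In (1), Theorem \ref{thm:main} and \eqref{eq:Esnorm} give $\|DF\|^n=ae^{\xi\cdot x}+be^{-\xi\cdot x}$ with $a>0$, $b\ge0$ and $\xi\ne0$. The limit is $|\xi|$. For (2), precompose $F$ with an orientation-preserving M\"obius transformation that interchanges $0$ and $\infty$, and apply Theorem \ref{thm:main}. For (3), we use \cite[Theorem 1.7]{IP}. It states that for $3\le n\le m\le6$, either $\omega$ calibrates the same planes as $\omega_{\mathrm{SL}}$ up to an isometry, or every non-constant conformal $\omega$-curve is a M\"obius transformation followed by an affine isometry. In the latter case entire curves are affine, and in the former Theorem \ref{thm:main} applies.
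\end{proof}

\end{document}
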